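\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm,centering]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\eorb}{e_{\mathrm{orb}}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Singularities of symplectic $\Q$-homology projective planes]{Singularities of symplectic $\Q$-homology projective planes: rational double points and beyond}
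\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K43, 57R18, 14J17, 57K41}
\keywords{Symplectic 4-orbifolds, $\Q$-homology projective planes, Montgomery--Yang problem, instantons, Donaldson's diagonalization theorem}

\begin{abstract}
We prove that no symplectic $\Q$-homology projective plane has singularity type $D_4+4A_1$. This completes the classification of Jo--Park: for rational double points, the symplectic and algebraic lists consist of the same $58$ types. We then treat other quotient singularities. If all singular points are cyclic, at most five of them are not Wahl singularities. If moreover the canonical class is negative, there are at most four singular points and the orbifold Euler characteristic is positive. Finally, if the smooth locus is simply-connected, at most three singular points are not of type $E_8$. This solves the symplectic Montgomery--Yang problem whenever no $E_8$ point is present.
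\end{abstract}

\maketitle

\section{Introduction}

A \emph{symplectic $\Q$-homology projective plane} is a closed, effective symplectic $4$-orbifold $(X,\omega)$ whose singular points are isolated and whose rational homology is that of $\mathbb{CP}^2$. The basic examples are the \emph{algebraic} ones: normal projective surfaces with quotient singularities and the Betti numbers of $\mathbb{CP}^2$. We write $X^\circ$ for the smooth locus, $K_X$ for the canonical class, and $G_p\subset\mathrm U(2)$ for the isotropy group at $p$. The orbifold Euler characteristic is
\[
\eorb(X)=3-\sum_{p\in\Sing(X)}\Bigl(1-\frac1{|G_p|}\Bigr).
\]

In the algebraic category, the orbifold Bogomolov--Miyaoka--Yau (BMY) inequality and a theorem of Keel--McKernan give $\eorb\geq0$; see \cite{KM,Kollar}. There are at most five singular points \cite{HK2}, and at most four if $-K_X$ is ample \cite{Belousov}. There are at most three if $X^\circ$ is simply-connected, by the solution of the algebraic Montgomery--Yang problem due to Jo--Park--Park \cite{JPP}. Exactly $58$ nonempty collections of rational double points occur \cite{HKO,Schutt}.

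All of these results use a BMY inequality, which is not known for symplectic orbifolds. Jo--Park nevertheless proved the following.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{JP}}]\label{thm:JP}
Let $X$ be a singular symplectic $\Q$-homology projective plane whose singularities are rational double points. Then $\eorb(X)\geq0$ and $|\Sing(X)|\leq5$. The singularity type of $X$ is either one of the $58$ algebraic types or $D_4+4A_1$.
\end{theorem}

They also obtained the two inequalities for arbitrary quotient singularities when $K_X=0$ \cite[Corollary 1.8]{JP2}. They asked whether $\eorb\geq0$ holds in general, whether $\pi_1(X^\circ)=1$ forces $|\Sing(X)|\leq3$, and whether $D_4+4A_1$ occurs \cite[Questions 1.7, 1.9, and 1.10]{JP}. We answer the last question, which puts Theorem \ref{thm:JP} in its optimal form.

\begin{theorem}\label{thm:classification}
No symplectic $\Q$-homology projective plane has singularity type $D_4+4A_1$. Hence a collection of rational double points is the singularity type of a symplectic $\Q$-homology projective plane if and only if it is the singularity type of an algebraic one.
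\end{theorem}

Our other results do not assume that the singularities are rational double points. Most of them need only an \emph{almost complex $\Q$-homology projective plane}, defined as above with an orbifold almost complex structure in place of $\omega$. Recall that a \emph{Wahl singularity} is a cyclic quotient singularity $\frac1{r^2}(1,ra-1)$ with $r\geq2$ and $\gcd(a,r)=1$.

\begin{theorem}\label{thm:cyclic}
Let $X$ be an almost complex $\Q$-homology projective plane whose singularities are cyclic.
\begin{enumerate}[label=\textup{(\alph*)}]
\item At most five singular points of $X$ are not Wahl singularities.
\item If $X$ is symplectic and $K_X\cdot[\omega]<0$, then $|\Sing(X)|\leq4$ and $\eorb(X)>0$. If there are four singular points, then three of them form one of the types
\[
3A_2,\quad 2A_3+A_1,\quad A_3+2A_1,\quad A_5+A_2+A_1.
\]
\end{enumerate}
\end{theorem}

The algebraic examples of types $2A_3+3A_1$ and $4A_2$ show that the bounds five and four are sharp. Part (b) is a symplectic version, for cyclic singularities, of the theorems of Keel--McKernan and Belousov on log del Pezzo surfaces of rank one. Together with \cite[Corollary 1.8]{JP2}, it answers \cite[Question 1.7]{JP} for cyclic singularities whenever $K_X\cdot[\omega]\leq0$.

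The third result allows all quotient singularities and either sign of $K_X$. We call a singular point $p$ \emph{icosahedral} if the image of $G_p$ in $\mathrm{PU}(2)=\mathrm{SO}(3)$ is the icosahedral group.

\begin{theorem}\label{thm:MY}
Let $X$ be an almost complex $\Q$-homology projective plane with $H_1(X^\circ;\Z)=0$. Suppose that at least four singular points are not of type $E_8$. Then there are exactly four such points. One of them is icosahedral, and the isotropy groups of the other three have abelianizations of orders $2$, $3$, and $5$. Moreover, there is a homomorphism $\pi_1(X^\circ)\to\mathrm{SO}(3)$ whose image contains the icosahedral group.
\end{theorem}

Some exception is necessary, because algebraic examples with four singular points and $H_1(X^\circ;\Z)=0$ exist \cite[Theorem 3]{HK1}. The exception disappears in the two standard settings of the Montgomery--Yang problem.

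\begin{corollary}\label{cor:MY}
Let $X$ be a symplectic, or merely almost complex, $\Q$-homology projective plane.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $X^\circ$ is simply-connected, then at most three singular points are not of type $E_8$.
\item If $H_1(X^\circ;\Z)=0$ and all singularities are cyclic, then $|\Sing(X)|\leq3$ and $\eorb(X)>0$.
\end{enumerate}
\end{corollary}

Weighted projective planes show that the bound three is sharp. For algebraic surfaces, (b) is \cite[Theorem 1.5]{JPP}; our proof does not use any BMY inequality.

The original problem of Montgomery and Yang asks whether a pseudofree circle action on $S^5$ has at most three exceptional orbits; see \cite{Kollar,JPP}. Here \emph{pseudofree} means that the action has no fixed point and is free outside finitely many orbits. We obtain an affirmative answer for Reeb flows.

\begin{corollary}\label{cor:circle}
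Consider a smooth pseudofree circle action on an integral homology $5$-sphere. Suppose that the normal bundle to the orbits has an invariant complex structure, as happens when the action is the Reeb flow of a contact form. Then there are at most three exceptional orbits.
\end{corollary}

\subsection*{Outline of the proofs}
For an orbifold line bundle $L$, let $\chi(L)$ be its Riemann--Roch number, and let $\nu(L)$ be the number of singular points at which its isotropy character is nontrivial. Since $X$ is positive definite, $L\oplus\C$ carries a reducible self-dual connection. The deformations that destroy the splitting are governed by an operator of complex index
\[
\chi(L)+\chi(L^{-1})+\nu(L)-3.
\]
The Seiberg--Witten equations on $-X$ show that $\chi\geq0$. Thus the index is positive as soon as $\nu(L)\geq4$.

To prove Theorem \ref{thm:MY}, we apply this observation to a generator of $H^2(X^\circ;\Z)$ and run the cobordism argument of Fintushel--Stern \cite{FS}. To prove Theorem \ref{thm:classification}, we apply it to a flat line bundle. There may then be many reducible connections, but Donaldson's orientation formula \cite{Don} shows that they all have the same sign. Related uses of flat connections on definite orbifolds appear in \cite{Matic,Ruberman}.

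Theorem \ref{thm:cyclic} starts from the lattice constraint of Jo--Park--Park \cite[Theorem 1.3]{JPP}, which produces a characteristic vector of the form $(\pm3,\pm1,\dots,\pm1)$ in a diagonal lattice. We use a whole family of such vectors, indexed by a product with one factor for each singular point. We show that the position of the entry $\pm3$ depends on at most four factors. The remaining singular points split off from the lattice.

\smallskip

Our results do not settle Questions 1.7 and 1.9 of \cite{JP} in full. For the second, exactly the following case is left; see also Remark \ref{rmk:E8}.

\begin{question}
Can a symplectic $\Q$-homology projective plane with simply-connected smooth locus have an $E_8$ point and at least three further singular points?
\end{question}

For the first, we do not treat $K_X\cdot[\omega]>0$ or non-cyclic singularities in general when $H_1(X^\circ;\Z)\neq0$. The following special case is still open.

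\begin{question}
Can Wahl singularities be included in the count of Theorem \textup{\ref{thm:cyclic}(a)} when $X$ is symplectic and $K_X\cdot[\omega]>0$?
\end{question}

Section \ref{sec:prelim} contains the index computations and the gauge-theoretic tools. Theorem \ref{thm:classification} is proved in Section \ref{sec:classification}, Theorem \ref{thm:cyclic} in Section \ref{sec:cyclic}, and Theorem \ref{thm:MY} and its corollaries in Section \ref{sec:MY}. Appendix \ref{sec:appendix} establishes the form of the lattice constraint that we need.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is an almost complex $\Q$-homology projective plane with a fixed orbifold Hermitian metric.

\subsection{Resolutions and line bundles}
After a homotopy of the almost complex structure, each singular point $p$ has a neighborhood modeled on $\C^2/G_p$, with link $Y_p=S^3/G_p$. Let $M_0\simeq X^\circ$ be the complement of open cone neighborhoods of the singular points. Attaching the plumbings of the minimal resolutions to $M_0$ gives a closed almost complex manifold $M$ with $b_1(M)=0$. Since $b_2^+(M)$ must be odd, we have
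\begin{equation}\label{eq:noether}
b_2^+(X)=1,\qquad b_2^-(X)=0,\qquad K_M^2-\sigma(M)=2e(M)+2\sigma(M)=8.
\end{equation}

All bundles on $X$ are orbifold bundles. Line bundles are classified by $H^2(M_0;\Z)$. The restriction of $L$ to $Y_p$ corresponds to its isotropy character
\[
L_p\in\operatorname{Hom}(G_p,\mathrm U(1))\cong H^2(Y_p;\Z).
\]
Torsion classes correspond to flat line bundles, that is, to characters of the finite group $H_1(X^\circ;\Z)$. We write $K$ for the canonical bundle, $L\cdot L'\in\Q$ for the product of first Chern classes, and
\[
\nu(L):=\#\{p\in\Sing(X):L_p\neq1\}.
\]

\subsection{Index formulas}
Let $\chi(L)\in\Z$ be the index of the Dirac operator of the canonical $\operatorname{spin}^c$ structure twisted by $L$. For the trivial bundle it equals $\frac12(1-b_1+b_2^+)=1$. Kawasaki's index theorem \cite{Kawasaki} therefore gives
\begin{equation}\label{eq:RR}
\chi(L)=1+\tfrac12(L\cdot L-L\cdot K)-\sum_p\delta_p(L_p),\qquad
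\delta_p(\lambda)=\frac1{|G_p|}\sum_{g\neq1}\frac{1-\lambda(g)}{\det(1-g^{-1})}.
\end{equation}
Since $K_p(g)=\det g^{-1}$, the substitution $g\mapsto g^{-1}$ shows that
\begin{equation}\label{eq:delta}
\delta_p(K_p)=\delta_p(1)=0.
\end{equation}
The nontrivial character at an $A_1$ point has $\delta_p=1/4$.

A unitary connection on $L$ defines elliptic operators
\[
D_L^\pm=d^*\oplus d^\pm:\Omega^1(L)\longrightarrow\Omega^0(L)\oplus\Omega^\pm(L).
\]

\begin{lemma}\label{lem:index}
The complex indices of these operators are
\[
\ind D_L^+=-\chi(L)-\chi(L^{-1}),\qquad
\ind D_L^-=\chi(L)+\chi(L^{-1})+\nu(L)-3.
\]
\end{lemma}

\begin{proof}
Let $S^\pm$ be the canonical spinor bundles, so that $(S^+)^*=\C\oplus K$. Clifford multiplication identifies $\Lambda^1\otimes\C$ with $S^-\otimes(S^+)^*$ and $(\Lambda^0\oplus\Lambda^+)\otimes\C$ with $S^+\otimes(S^+)^*$. The symbol of $D_L^+$ then becomes that of the adjoint Dirac operator twisted by $L\oplus(K\otimes L)$. Conjugation of $\operatorname{spin}^c$ structures gives $\chi(K\otimes L)=\chi(L^{-1})$, and the first formula follows.

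The operator $D_L^+\oplus D_L^-$ has the symbol class of $d+d^*:\Omega^{\mathrm{odd}}(L)\to\Omega^{\mathrm{even}}(L)$. By \cite{Kawasaki},
\[
-\ind D_L^+-\ind D_L^-=\eorb(X)+\sum_p\frac1{|G_p|}\sum_{g\neq1}L_p(g)=3-\nu(L).
\]
This gives the second formula.
\end{proof}

\subsection{Counting reducible solutions}
We use the following standard cobordism argument, as in \cite{FS,Don}.

\begin{lemma}\label{lem:count}
Let $S^1$ act on a Hilbert manifold, freely outside the fixed set, and let $s$ be an equivariant Fredholm section of a Hilbert bundle, with compact zero set. Let $k\geq1$. Suppose that the linearization at each fixed zero is the sum of an isomorphism between spaces of weight zero and a complex linear operator of index $k$ between spaces of weight one. Then the number of fixed zeros is even.

If the determinant line of $s$ is oriented, give each fixed zero the sign that compares this orientation with the complex one. Then the sum of the signs is zero.
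\end{lemma}

\begin{proof}
There are finitely many fixed zeros. Near each of them, add a small complex linear term of finite rank to make the linearization surjective. Then achieve transversality on the free part by a small equivariant perturbation of finite rank. Fredholm maps are locally proper, so the perturbed zero set near $s^{-1}(0)$ is a closed manifold with the same fixed points. Keep the components that contain fixed points; they have dimension $2k$.

Remove invariant balls around the fixed points and divide by $S^1$. The result is a compact manifold bounded by one copy of $\mathbb{CP}^{k-1}$ for each fixed zero. If $x$ is the Euler class of the circle bundle, then $x^{k-1}$ evaluates to zero on the boundary. Taking coefficients in $\Z_2$, or in $\Z$ in the oriented case, proves the lemma.
\end{proof}

The next lemma is the orbifold form of the Seiberg--Witten proof of Donaldson's theorem. For the equations on orbifolds, see \cite{FF}.

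\begin{lemma}\label{lem:nonneg}
Every line bundle $L$ on $X$ satisfies $\chi(L)\geq0$.
\end{lemma}

\begin{proof}
On $-X$, the $\operatorname{spin}^c$ structure defining $\chi(L)$ has Dirac index $k=-\chi(L)$. The space of Seiberg--Witten solutions modulo based gauge transformations is compact. Since $b_1(-X)=b_2^+(-X)=0$, it contains exactly one reducible point, which is nondegenerate among reducible configurations. The normal part of the linearization there is the Dirac operator. If $k\geq1$, this contradicts Lemma \ref{lem:count}.
\end{proof}

\subsection{Self-dual connections}\label{subsec:SD}
Let $L$ be a line bundle with $L_{p_0}\neq1$ at some singular point $p_0$, and put $E=L\oplus\C$. Let $\mathcal A$ be the affine space of unitary connections on $E$ that induce a fixed connection with harmonic curvature on $\det E$. Let $\mathcal G$ be the group of gauge transformations of determinant one. We use the usual Sobolev completions.

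The value at $p_0$ of an element of $\mathcal G$ commutes with the isotropy, so it has the form $\operatorname{diag}(t,t^{-1})$. Let $\mathcal G_0$ be the subgroup where $t=1$. It acts freely on $\mathcal A$. The circle with coordinate $t^2$ acts on $\mathcal A/\mathcal G_0$, fixing the reducible connections and acting freely elsewhere. Let
\[
\mathcal M(L)\subset\mathcal A/\mathcal G_0
\]
be the set of connections whose trace-free curvature is self-dual. We normalize the energy of the trace-free curvature so that the basic instanton on $S^4$ has energy one. Every point of $\mathcal M(L)$ then has energy $\frac14L\cdot L$.

Since $b_1(X)=b_2^-(X)=0$, the fixed points of $\mathcal M(L)$ correspond to the isomorphism classes of ordered pairs $(L',L'')$ with $E\cong L'\oplus L''$ and $L'_{p_0}=L_{p_0}$. Such a pair satisfies
\begin{equation}\label{eq:splitting}
L'\otimes L''\cong L,\qquad L'\cdot L''=0,\qquad \{L'_p,L''_p\}=\{L_p,1\}\quad\text{for all }p.
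\end{equation}
At the corresponding point, the weight zero part of the linearization is an isomorphism, and the weight one part is $D^-_{L'\otimes L''^{-1}}$. The total index is constant on $\mathcal A$, so this operator has the same index as $D^-_L$. Lemmas \ref{lem:index} and \ref{lem:nonneg} now give the following.

\begin{proposition}\label{prop:key}
If $\nu(L)\geq4$ and $\mathcal M(L)$ is compact, then Lemma \textup{\ref{lem:count}} applies to $\mathcal M(L)$, with $k=\ind D_L^-\geq\nu(L)-3$.
\end{proposition}

We also recall Uhlenbeck compactness on orbifolds \cite{FS,Lawson}. A sequence in $\mathcal M(L)$ with no convergent subsequence has a subsequence that converges, up to gauge and away from a nonempty finite set, to a solution on a bundle $E'$ with $\det E'\cong L$. At each point $p$ of that set it loses energy
\begin{equation}\label{eq:bubble}
0<\varepsilon_p\in\tfrac1{|G_p|}\Z,
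\end{equation}
where $G_p=1$ if $p$ is smooth. Modulo $\Z$ and up to sign, $\varepsilon_p$ is the difference of the Chern--Simons invariants on $Y_p$ of the isotropy representations $E_p$ and $E'_p$. For a sum of two characters, this invariant (the secondary class of $c_2$) is their linking number. Hence
\begin{equation}\label{eq:abelian_bubble}
\varepsilon_p\in\tfrac1{|G_p^{\mathrm{ab}}|}\Z\qquad\text{if $E'_p$ is reducible}.
\end{equation}

\section{Proof of Theorem \ref{thm:classification}}\label{sec:classification}

Suppose that $X$ has singularity type $D_4+4A_1$. We begin with a lattice computation from \cite[Section 5.1]{JP}, restated in terms of flat bundles.

\begin{lemma}\label{lem:flat}
There is a flat line bundle $L$ that is trivial at the $D_4$ point and nontrivial at the four $A_1$ points. Every flat line bundle that is trivial at the $D_4$ point is nontrivial at either all or none of the $A_1$ points.
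\end{lemma}

\begin{proof}
By \eqref{eq:noether}, $K_M^2=1$. Since $K_M$ is characteristic, its orthogonal complement $\Lambda$ in $H^2(M;\Z)/\mathrm{tor}$ is even and unimodular of rank $8$. It contains the exceptional lattice $R\cong D_4\oplus4A_1$ with index $8$.

Every class on $M_0$ extends over $M$. A class on $M$ restricts to a torsion class on $M_0$ exactly when it lies in $\Lambda$ modulo torsion. Thus the isotropy characters of flat line bundles form the subgroup
\[
\Lambda/R\subset R^*/R=\bigoplus_pH^2(Y_p;\Z).
\]
This subgroup has order $8$, so its projection to $D_4^*/D_4\cong\Z_2^2$ has nonzero kernel. An element of the kernel that is nontrivial at exactly $t$ of the $A_1$ points has square $-t/2$ modulo $2\Z$. Since $\Lambda$ is even, $t\in\{0,4\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Take $L$ as in Lemma \ref{lem:flat}, and let $p_0$ be an $A_1$ point. The energy is zero, so $\mathcal M(L)$ consists of flat connections and is compact. Since $\nu(L)=4$, Proposition \ref{prop:key} applies.

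Let $(L',L'')$ be a fixed point. Both bundles are flat and trivial at the $D_4$ point, and $L''$ is trivial at $p_0$. By Lemma \ref{lem:flat}, $L''$ is trivial at every singular point. Hence
\[
(L',L'')=(L\otimes\tau^{-1},\tau),
\]
where $\tau$ is an ordinary flat line bundle on the underlying space of $X$.

Let $A\in\mathcal A$ be the flat connection given by $E=L\oplus\C$. Orient the determinant line over the contractible space $\mathcal A$ by the complex orientation at $A$.

\begin{claim}\label{claim:sign}
This orientation is the complex orientation at every reducible flat connection $A'\in\mathcal A$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:sign}]
The connection $A'$ preserves an ordered splitting $E=(L\otimes\tau^{-1})\oplus\tau$ as above. On a cone neighborhood of a singular point, $A$ and $A'$ are flat and have the same ordered pair of characters. So a local gauge transformation of determinant one carries $A'$ and its ordered splitting to those of $A$. The group of local gauge transformations retracts onto the centralizer of the isotropy in $\mathrm{SU}(2)$. This centralizer is $\mathrm U(1)$ or $\mathrm{SU}(2)$, and hence connected. After moving $A'$ by an element of the identity component of $\mathcal G$, we may therefore assume that the two connections and their ordered splittings coincide near $\Sing(X)$. The straight path from $A$ to $A'$ is then constant near $\Sing(X)$.

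Extend $L|_{M_0}$ to a line bundle $\widehat L$ on $M$. Extend the whole path to $\widehat L\oplus\C$, using one fixed reducible connection over the plumbings. By excision for determinant lines \cite[Section 7.1]{DK}, the sign that compares the complex orientations at the two ends is the same on $M$ as on $X$.

On the closed manifold $-M$, our operator is the deformation operator for anti-self-dual connections. Donaldson's formula \cite[Section 3]{Don} states that the complex orientations defined by two ordered splittings $L_0\oplus L_0'$ and $L_1\oplus L_1'$ of a $\mathrm U(2)$-bundle differ by the sign
\[
(-1)^{(c_1(L_0)-c_1(L_1))^2}.
\]
Here the difference of Chern classes is the torsion class $c_1(\tau)$, so the sign is $+1$.
\end{proof}

Each $g\in\mathcal G_0$ carries the complex orientation at $A$ to the complex orientation at $gA$. By the claim, $g$ preserves our orientation, which therefore descends to $\mathcal A/\mathcal G_0$. By the claim again, every fixed point of $\mathcal M(L)$ has sign $+1$. There is at least one fixed point, and this contradicts Lemma \ref{lem:count}. Thus $X$ does not exist. The second assertion follows from Theorem \ref{thm:JP}.
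\end{proof}

\section{Proof of Theorem \ref{thm:cyclic}}\label{sec:cyclic}

Suppose that the singular points $x_1,\dots,x_n$ of $X$ are cyclic, of orders $p_1,\dots,p_n$. We use the following version of the constraint in \cite[Theorem 1.3]{JPP} and \cite[Proposition 3.1]{JP}. It is proved in Appendix \ref{sec:appendix}. The lattice $\Z^m$ carries the standard positive definite form, with basis $e_1,\dots,e_m$.

\begin{proposition}\label{prop:lattice}
There are compact $4$-manifolds $Z_i$ with $\partial Z_i=Y_{x_i}$ and $H_1(Z_i;\Z)=0$ such that $W=M_0\cup Z_1\cup\dots\cup Z_n$ has intersection lattice $\Z^m$. The sublattices $\Lambda_i=H_2(Z_i;\Z)$ are pairwise orthogonal, of ranks $s_i\geq1$, and $m=1+\sum s_i$. The class $K|_{M_0}$ extends to a class on $W$ whose Poincar\'e dual $\bK\in\Z^m$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item All entries of $\bK$ are odd, and $\bK^2=m+8$.
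\item There are a set $U_i\subset\Lambda_i$, consisting of $0$ and a basis, and a function $\lambda:U_i\to\Z$ such that
\[
\bK\cdot u=u^2,\qquad (u-u')^2=2+|\lambda(u)-\lambda(u')|\qquad(u,u'\in U_i,\ u\neq u').
\]
\item Let $\bK_i$ be the orthogonal projection of $\bK$ to $V_i:=\Lambda_i\otimes\Q$. If $\bK_i^2=s_i$, then $x_i$ is a Wahl singularity. If $x_i$ is a rational double point, then $s_i=1$, $U_i=\{0,\bK_i\}$, and $\bK_i^2=p_i$.
\end{enumerate}
\end{proposition}

\subsection{Special coordinates}
Put $\mathcal U=U_1\times\dots\times U_n$. For $u=(u_1,\dots,u_n)\in\mathcal U$, define
\[
c(u)=(c_1(u),\dots,c_m(u)):=\bK-2(u_1+\dots+u_n).
\]
This vector has odd entries, and $c(u)^2=m+8$ by Proposition \ref{prop:lattice}(b). Consequently,
\begin{equation}\label{eq:one_three}
\text{for each $u\in\mathcal U$, exactly one entry of $c(u)$ is $\pm3$ and all others are $\pm1$.}
\end{equation}

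The \emph{support} of a coordinate $c_j$ is the set of indices $i$ such that $c_j$ depends on $u_i$. We call $c_j$ \emph{special} if it takes the value $3$ or $-3$ somewhere. An index $i$ is \emph{active} if it lies in the support of a special coordinate.

Each $c_j$ is a sum of functions of one variable. Their oscillations (maximum minus minimum) add up to that of $c_j$, and each nonconstant one has oscillation at least $2$. Thus the support of a nonspecial coordinate has at most one element, and that of a special coordinate has at most three. If the support is $\{1,2,3\}$, say, then
\[
c_j=a_1(u_1)+a_2(u_2)+a_3(u_3)
\]
for surjective functions $a_i:U_i\to\{\pm1\}$. By \eqref{eq:one_three}, the supports of any two special coordinates intersect.

\begin{proposition}\label{prop:active}
There are at most four active indices. Suppose there are four, numbered $1,2,3,4$. Then there are exactly four special coordinates, and together they form the vector
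\[
a_1(u_1)h_1+a_2(u_2)h_2+a_3(u_3)h_3+a_4(u_4)h_4\in\Z^4,
\]
where the $a_i:U_i\to\{\pm1\}$ are surjective and the $h_i\in\{0,\pm1\}^4$ are pairwise orthogonal. Either the matrix $(h_1\,h_2\,h_3\,h_4)$ has three nonzero entries in every row and column, or, up to order and signs, it is
\begin{equation}\label{eq:matrix}
\begin{pmatrix}1&1&1&0\\1&1&-1&0\\1&-1&0&1\\1&-1&0&-1\end{pmatrix}.
\end{equation}
\end{proposition}

\begin{proof}
Assume that there are at least four active indices. In this proof, a \emph{special support} means the support of a special coordinate.

\smallskip\noindent\emph{Step 1: some special support has three elements.}
Suppose not. Since the special supports intersect pairwise, we may assume that they all contain $1$ and that $\{1,2\}$, $\{1,3\}$, $\{1,4\}$ all occur. For $k=2,3,4$, choose $z_k\in U_1$ such that some coordinate with support $\{1,k\}$ takes a value $\pm3$ on the slice $\mathcal U_k=\{u:u_1=z_k\}$.

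Let $T_k$ be the set of all coordinates that take a value $\pm3$ on $\mathcal U_k$. Each of them has support $\{1,k\}$; otherwise, by changing $u_k$, we could make two entries equal to $\pm3$ at once. Thus $T_2,T_3,T_4$ are disjoint, and $z_2,z_3,z_4$ are distinct. Moreover $|T_k|\geq2$. Indeed, a single coordinate would have to take both values $3$ and $-3$ on $\mathcal U_k$, and then it could not also depend on $u_1$.

Let $\{k,k',k''\}=\{2,3,4\}$. A coordinate $c_j\in T_k$ has image exactly $\{\pm1\}$ on both $\mathcal U_{k'}$ and $\mathcal U_{k''}$. Hence the $j$-th entries of $z_{k'}$ and $z_{k''}$ agree, and they differ from that of $z_k$. A coordinate outside $T_2\cup T_3\cup T_4$ takes only the values $\pm1$ on the three slices, so at least two of the corresponding entries of $z_2,z_3,z_4$ agree. Thus every coordinate contributes a nonnegative amount to $(z_k-z_{k'})\cdot(z_k-z_{k''})$, and
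\[
(z_k-z_{k'})\cdot(z_k-z_{k''})\geq|T_k|\geq2.
\]
Now choose $k$ so that $\lambda(z_k)$ lies weakly between $\lambda(z_{k'})$ and $\lambda(z_{k''})$. By Proposition \ref{prop:lattice}(b), the left side equals $1$. This is a contradiction.

\smallskip\noindent\emph{Step 2: comparing two special coordinates.}
Let $a_1+a_2+a_3$ be a special coordinate with support $\{1,2,3\}$. Every special support meets $\{1,2,3\}$ in at least two elements. Otherwise, starting from a point where the other coordinate is $\pm3$, we could change two of $u_1,u_2,u_3$ to arrange $a_1=a_2=a_3$, contrary to \eqref{eq:one_three}. Since there is a fourth active index, we may assume that there is a special coordinate $a_1'+a_2'+a_4'$ with support $\{1,2,4\}$.

By \eqref{eq:one_three}, the equations $a_1=a_2$ and $a_1'=a_2'$ have no common solution. So the images of $(a_1,a_1'):U_1\to\{\pm1\}^2$ and $(a_2,a_2'):U_2\to\{\pm1\}^2$ are disjoint. Each image surjects onto both factors. Hence one is the diagonal and the other is the antidiagonal:
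\begin{equation}\label{eq:compare}
(a_1',a_2')=\pm(a_1,-a_2).
\end{equation}
The same conclusions hold for any two special coordinates with distinct three-element supports.

\smallskip\noindent\emph{Step 3: the case where every special support contains $\{1,2\}$.}
After changing the sign of a basis vector, the two coordinates of Step 2 are $a_1+a_2+a_3$ and $a_1-a_2+a_4$. Consider another coordinate that is $\pm3$ at a point where $a_1=a_2$. By \eqref{eq:one_three} it depends on $u_3$, so its support is $\{1,2,3\}$. By \eqref{eq:compare} it equals $\pm(a_1+a_2+a_3')$, and \eqref{eq:one_three} forces $a_3'=-a_3$. Exactly one such coordinate exists, as we see at a point where $a_1=a_2=-a_3$. The same argument applies where $a_1=-a_2$. This gives \eqref{eq:matrix}.

\smallskip\noindent\emph{Step 4: the remaining case.}
By Step 2, we may assume that $\{1,3,4\}$ is also a special support. Every special support meets each of $\{1,2,3\}$, $\{1,2,4\}$, $\{1,3,4\}$ in at least two elements, so it is a three-element subset of $\{1,2,3,4\}$. Each of these four indices lies in two distinct special supports. By \eqref{eq:compare}, a single function $a_i$ on $U_i$ therefore occurs, up to sign, in all special coordinates.

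Each special coordinate is now given by a row of coefficients in $\{0,\pm1\}^4$. By \eqref{eq:compare}, rows with distinct supports are orthogonal. Given its support, a row is determined up to sign by orthogonality to rows with two other supports. Two special coordinates cannot agree up to sign, so all their supports are distinct. Each is $\pm3$ on a quarter of the values of $(a_1,a_2,a_3,a_4)\in\{\pm1\}^4$, so there are exactly four. The rows are orthogonal of square $3$, and hence so are the columns.
\end{proof}

\subsection{The five-point bound}
Let $J_i$ be the set of nonspecial coordinates with support $\{i\}$.

\begin{proof}[Proof of Theorem \ref{thm:cyclic}\textup{(a)}]
If $i$ is inactive, then $V_i\subset\Q^{J_i}$, and every other $V_k$ is orthogonal to $\Q^{J_i}$. Since $\bigoplus V_k$ has codimension one in $\Q^m$,
\begin{equation}\label{eq:corank}
\sum_{i\ \mathrm{inactive}}(|J_i|-s_i)\leq1,
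\end{equation}
and each term is nonnegative. If $|J_i|=s_i$ for an inactive $i$, then $V_i=\Q^{J_i}$, and $\bK_i$ has $s_i$ nonzero entries, all equal to $\pm1$. By Proposition \ref{prop:lattice}(c), $x_i$ is then a Wahl singularity. So at most one inactive point is not Wahl, and there are at most four active points.
\end{proof}

\subsection{The case of a negative canonical class}
Now let $X$ be symplectic with $K_X\cdot[\omega]<0$.

\begin{lemma}\label{lem:vanishing}
Every nontrivial flat line bundle $L$ satisfies $\chi(L)=0$ and $H^1(X;L)=0$.
\end{lemma}

\begin{proof}
Let $\widetilde X\to X$ be the connected cyclic orbifold cover defined by $L$. Its minimal resolution has symplectic forms whose classes converge to the pullback of $[\omega]$ \cite[Remark 2.3]{JP}. For forms near the limit, the canonical class pairs negatively with the symplectic class. By Taubes \cite{Taubes}, this is impossible when $b_2^+>1$. Hence $b_2^+(\widetilde X)=1$, and there is no nonzero self-dual harmonic form with values in $L$. Also $H^0(X;L)=0$. Lemma \ref{lem:index} gives
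\[
\dim H^1(X;L)=\ind D_L^+=-\chi(L)-\chi(L^{-1}),
\]
and we conclude by Lemma \ref{lem:nonneg}.
\end{proof}

Let $y\in\Z^m\cap\bigoplus V_i$. Lift $y$ to $H^2(W;\Z)$ and restrict to $M_0$. The result is a torsion class, that is, a flat line bundle $L_y$. Its character at $x_i$ is the class of the functional $v\mapsto y\cdot v$ in $\Lambda_i^*/\Lambda_i\cong H^2(Y_{x_i};\Z)$.

\begin{lemma}\label{lem:RDP}
If $y=\sum_{i\in I}\bK_i$ lies in $\Z^m$ for a set of indices $I$, then $x_i$ is a rational double point for every $i\in I$.
\end{lemma}

\begin{proof}
The character of $L_y$ at $x_i$ is $K_{x_i}$ if $i\in I$, and is trivial otherwise. By \eqref{eq:RR} and \eqref{eq:delta}, $\chi(L_y)=1$. By Lemma \ref{lem:vanishing}, $L_y$ is trivial. Thus $K_{x_i}=1$, which means $G_{x_i}\subset\mathrm{SU}(2)$, for all $i\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}\textup{(b)}]
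An inactive point with $|J_i|=s_i$ would be a Wahl singularity, and also a rational double point by Lemma \ref{lem:RDP}. This is impossible. By \eqref{eq:corank}, at most one index is inactive, so $n\leq5$. If $n\leq3$, then $\eorb(X)>0$. Assume $n\geq4$.

Suppose first that all indices are active, so that $n=4$. Then $V_i\subset\Q h_i\oplus\Q^{J_i}$, and these four larger spaces are pairwise orthogonal. Counting dimensions, we have equality for at least three indices. For each of them,
\[
\bK_i=a_i(0)h_i+\sum_{j\in J_i}c_j(0)e_j\in\Z^m,
\]
so $x_i$ is a rational double point. Hence $s_i=1$, $J_i=\emptyset$, and $p_i=h_i^2$. These three points have type $3A_2$, $2A_3+A_1$, or $A_3+2A_1$.

Suppose next that $x=x_n$ is inactive, and put $r=n-1\in\{3,4\}$. Since $|J_n|=s_n+1$, we have $V_1\oplus\dots\oplus V_r=\Q^J$, where $J$ is the complement of $J_n$. By Lemma \ref{lem:RDP}, $x_1,\dots,x_r$ are rational double points. Thus $|J|=r$, and $\bK_1,\dots,\bK_r$ span a sublattice of finite index in $\Z^J$. The set $J$ contains all special coordinates. Therefore
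\[
p_1+\dots+p_r=r+8,\qquad p_1\cdots p_r\ \text{is a square}.
\]
For $r=3$, the only solution is $\{2,3,6\}$, which gives $A_5+A_2+A_1$. For $r=4$, the set $J$ consists of the four special coordinates, and $\bK_i=\pm h_i$. We have shown that
\begin{equation}\label{eq:five}
\text{if $n=5$, then $X$ has type $4A_2+x$ or $2A_3+2A_1+x$.}
\end{equation}

We exclude these two types by passing to a cover. Number the special coordinates $1,2,3,4$. For $4A_2+x$, put $L=L_{e_1}$ and $d=3$. Then $L$ has order $3$ at three of the $A_2$ points and is trivial at the other two singular points. For $2A_3+2A_1+x$, use \eqref{eq:matrix} and put $L=L_{e_1-e_3}$ and $d=2$. Then $L$ has order $2$ at $x_2,x_3,x_4$ and is trivial at $x_1$ and $x$.

In both cases $L^d$ is trivial at all singular points, so $\chi(L^d)=1$, and $L^d$ is trivial by Lemma \ref{lem:vanishing}. Let $\widetilde X$ be the cover of degree $d$ defined by $L$. For $0<i<d$, Lemma \ref{lem:vanishing} and duality show that $H^*(X;L^i)$ is concentrated in degree two. Its Euler characteristic is $3-\nu(L^i)=0$, so it vanishes. Thus $\widetilde X$ is again a symplectic $\Q$-homology projective plane with cyclic singularities and negative canonical class.

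In the first case, $\widetilde X$ has type $3A_2+3x$, contrary to the bound $n\leq5$. In the second, it has type $2A_3+A_1+2x$, and \eqref{eq:five} applied to $\widetilde X$ forces $x=A_1$. Then $X$ has type $2A_3+3A_1$, and \eqref{eq:noether} gives $K_X^2=0$. This contradicts $K_X\cdot[\omega]<0$.

Hence $n=4$, and three of the points form one of the listed types. In each type, the reciprocals of the three orders have sum at least $1$. Thus $\eorb(X)=-1+\sum1/p_i>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:MY}}\label{sec:MY}

\begin{proof}[Proof of Theorem \ref{thm:MY}]
Since $H_1(M_0;\Z)=0$, the group $H^2(M_0;\Z)$ is infinite cyclic. Let $L$ be a generator. The exact sequence of the pair $(M_0,\partial M_0)$ reads
\[
H_2(M_0;\Z)\longrightarrow H^2(M_0;\Z)\longrightarrow\bigoplus_pH^2(Y_p;\Z)\longrightarrow0.
\]
Thus the groups $G_p^{\mathrm{ab}}$ are cyclic of pairwise coprime orders $d_p$, each $L_p$ is a faithful character of $G_p^{\mathrm{ab}}$, and
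\[
L\cdot L=\frac1\Delta,\qquad\text{where }\Delta:=\prod_pd_p.
\]
The only singularity with $d_p=1$ is $E_8$, so $\nu(L)\geq4$ by hypothesis.

By \eqref{eq:splitting}, the only fixed point of $\mathcal M(L)$ is $(L,\C)$. By Proposition \ref{prop:key}, $\mathcal M(L)$ is therefore noncompact. Choose a divergent sequence, with limiting bundle $E'$, and a point $p$ at which it loses energy. Then
\[
0<\varepsilon_p\leq\frac1{4\Delta}.
\]
By \eqref{eq:bubble} and \eqref{eq:abelian_bubble}, $p$ is singular and the representation $E'_p$ is irreducible. So $G_p$ is nonabelian, and its image $\Gamma\subset\mathrm{SO}(3)$ is dihedral, tetrahedral, octahedral, or icosahedral. The group $[G_p,G_p]$ equals the commutator subgroup of the preimage of $\Gamma$ in $\mathrm{SU}(2)$.

Suppose that $\Gamma$ is dihedral of order $2r$. Its abelianization is cyclic, so $r$ is odd, and $[G_p,G_p]$ has odd order $r$. The group $G_p$ has even order and acts freely on $S^3$, so it contains $-1$. As $-1\notin[G_p,G_p]$, we have $L_p(-1)=-1$. On the other hand, $-1$ acts on $E'_p$ by a scalar $\pm1$, by Schur's lemma. Hence $L_p(-1)=\det E'_p(-1)=1$, a contradiction.

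In the three remaining cases, $[G_p,G_p]$ has order $8$, $24$, or $120$, respectively. From $1/|G_p|\leq\varepsilon_p\leq1/(4\Delta)$ we obtain
\[
\prod_{q\neq p}d_q=\frac{\Delta}{d_p}\leq\frac{|[G_p,G_p]|}4\leq30.
\]
The product on the left has at least three pairwise coprime factors greater than one, so it is at least $2\cdot3\cdot5$. Equality therefore holds throughout. It follows that $p$ is icosahedral and that the factors greater than one are exactly $2,3,5$. The point $p$ is not of type $E_8$, since $\nu(L)\geq4$.

Equality also gives $\varepsilon_p=1/(4\Delta)$. Thus all the energy is lost, and the limiting connection is projectively flat. Its holonomy $\pi_1(X^\circ)\to\mathrm{SO}(3)$ restricts on $G_p$ to the projectivization of $E'_p$. This is a nontrivial representation of the simple group $\Gamma$, so its image is icosahedral.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:MY} and \ref{cor:circle}]
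The conclusion of Theorem \ref{thm:MY} requires both $\pi_1(X^\circ)\neq1$ and a non-cyclic singular point. This proves Corollary \ref{cor:MY}.

Let $\Sigma$ be a homology $5$-sphere with an action as in Corollary \ref{cor:circle}. Then $X=\Sigma/S^1$ is an almost complex orbifold with one cyclic singular point for each exceptional orbit. By the Gysin sequence, it has the rational homology of $\mathbb{CP}^2$. Removing finitely many circles from $\Sigma$ does not change $H_1$, and the first homology of this complement surjects onto $H_1(X^\circ;\Z)$. Hence $H_1(X^\circ;\Z)=0$, and Corollary \ref{cor:MY}(b) applies.
\end{proof}

\begin{remark}\label{rmk:E8}
Line bundles do not detect $E_8$ points, but their number can be bounded using the recent preprint \cite{DLM}. It shows that Fr{\o}yshov's invariant $q_3$ satisfies
\[
-b_2^+(C)\leq q_3(Y')-q_3(Y)\leq b_2^-(C)
\]
for a cobordism $C:Y\to Y'$ of integral homology spheres with no $2$-torsion in $H_1(C;\Z)$. We also need that $|q_3|=k$ for the connected sum of $k$ copies of the Poincar\'e sphere; see \cite[Section 2.3]{DLM}.

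Suppose that $H_1(X^\circ;\Z)=0$ and that $X$ has $k$ points of type $E_8$. The boundary sum of their plumbings in $M$ is negative definite, so its boundary has $q_3=k$. Its complement has $H_1=0$ and $b_2^+=1$, so $k\leq1$. Granting these results, Corollary \ref{cor:MY}(a) gives $|\Sing(X)|\leq4$ whenever $X^\circ$ is simply-connected. This remark is not used elsewhere.
\end{remark}

\appendix
\section{Proof of Proposition \ref{prop:lattice}}\label{sec:appendix}

The idea of extending the canonical $\operatorname{spin}^c$ structure over a closed definite manifold is due to Jo--Park--Park \cite{JPP}. We construct the pieces $Z_i$ from the description of cyclic singularities as sandwiched singularities; see \cite{dJvS}. With this choice, the $\operatorname{spin}^c$ structures match along the boundary automatically.

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
Fix a singular point $x_i$ of type $\frac1p(1,q)$. Let $P\subset M$ be its plumbing, a chain of spheres of squares $-b_1,\dots,-b_\ell$.

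Blow up a ball in $\C^2$ at the origin, and then $\ell-1$ more times, each time at a general point of the newest exceptional curve. Let $f_1,\dots,f_\ell$ be the resulting exceptional classes. Next blow up $b_k-2$ general points of the $k$-th curve for $k<\ell$, and $b_\ell-1$ general points of the last curve. Denote the classes arising on the $k$-th curve by $g_t$, $t\in B_k$, and put $s_i=\sum|B_k|$. The first $\ell$ curves now have classes
\[
C_k=f_k-f_{k+1}-\sum_{t\in B_k}g_t\qquad(f_{\ell+1}:=0),
\]
and they form a chain with $C_k^2=-b_k$. Capping off with a $4$-ball, we obtain an embedding of $P$ in $S=\#^{\ell+s_i}\overline{\mathbb{CP}}{}^2$. Put
\[
Z_i:=-(S-\operatorname{int}P).
\]
Then $Z_i$ is positive definite, and $\partial Z_i=\partial P$ as oriented manifolds.

The $C_k$ span a primitive sublattice of $H_2(S;\Z)$. Hence $H_1(Z_i;\Z)=0$, and $\Lambda_i$ is their orthogonal complement with the sign of the form reversed. It has the basis
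\[
u_t=-(f_1+\dots+f_k+g_t)\qquad(t\in B_k,\ 1\leq k\leq\ell).
\]
Let $U_i$ consist of these vectors and $0$. Put $\lambda(u_t)=k$ for $t\in B_k$, and $\lambda(0)=1$. Counting nonzero coefficients gives the distance formula in (b).

Give $M$ and the blown-up ball the conjugates of their canonical $\operatorname{spin}^c$ structures, so that $c_1$ is the canonical class. Extend the latter structure over $S$. The two structures agree on the simply-connected manifold $P$, by the adjunction formula. Thus the structures on $M_0$ and on the $Z_i$ glue to a $\operatorname{spin}^c$ structure on $W$. The manifold $W$ is closed and positive definite of rank $m=1+\sum s_i$, so its intersection lattice is $\Z^m$ by Donaldson's theorem \cite{Don}. Let $\bK$ be the Poincar\'e dual of $c_1$; it is characteristic. Since $c_1$ takes the value $-1$ on every $f_k$ and $g_t$, we have $\bK\cdot u_t=k+1=u_t^2$ for $t\in B_k$. This proves (b).

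The quantity $c_1^2-\sigma$ is additive under gluing along rational homology spheres, and it changes sign with the orientation. It vanishes on $S$, so it takes the same value on $Z_i$ as on $P$. It therefore takes the same value on $W$ as on $M$, namely $8$ by \eqref{eq:noether}. This proves (a).

Finally, the equality of the values on $Z_i$ and $P$, together with the standard formula for the square of the canonical class of a chain, gives
\[
\bK_i^2-s_i=\ell+(K_M|_P)^2=\ell+2-\sum_{k=1}^\ell(b_k-2)-\frac{q+q'+2}p,
\]
where $0<q,q'<p$ and $qq'\equiv1\pmod p$. Suppose this number is zero. Then $p$ divides $q+q'+2$, and hence $(q+1)^2$. So $x_i$ has type $\frac1{dr^2}(1,dra-1)$ with $\gcd(a,r)=1$. For such a singularity, $\ell+(K_M|_P)^2$ equals $d-1$, the Milnor number of a $\Q$-Gorenstein smoothing; see \cite[Section 2]{HP}. Thus $d=1$, and $x_i$ is a Wahl singularity.

If instead all $b_k$ equal $2$, then $s_i=1$, and the unique basis vector $u$ satisfies $\bK\cdot u=u^2=\ell+1=p$. Hence $\bK_i=u$. This proves (c).
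\end{proof}

\end{document}
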